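\documentclass{article}
\usepackage{fullpage,times,amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill\rule{6pt}{7pt}\bigskip}

\begin{document}
\title{Repeated Sales with Partial Commitment: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts a price to the same buyer in each of $n$ rounds, and may never exceed a price that has already been accepted. Devanur, Peres and Sivan showed that, when the buyer's value is uniform on $[0,1]$, this game has an essentially unique threshold Perfect Bayesian Equilibrium (PBE), with revenue about $\sqrt{n/2}$. We give a simpler, self-contained proof. Their four coupled recurrences are replaced by one sequence and one completed square. The proof also gives uniqueness of the equilibrium path among all PBEs, with no assumption of pure or threshold strategies.
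\end{abstract}

\section{Introduction}
A buyer who expects to meet the same seller again has reason to conceal his value. \citet{DPS} asked how much revenue the seller can recover if she promises not to raise her price after a sale.

\paragraph{The question.} We revisit their answer for the following game.

\begin{definition}
In the {\em $n$ rounds partial commitment game}, the buyer privately draws a value $v$ once, from a known distribution. In each round the seller posts a price $p\ge 0$ for one perishable item. If the buyer accepts, he gets $v-p$ and she gets $p$; otherwise both get $0$. Payoffs add over rounds. No price may exceed the {\em cap}, which is the lowest price accepted so far ($\infty$ before the first purchase).
\end{definition}

\paragraph{Our result.}
We reprove Theorem~3 of \citet{DPS}, their main result on the value of partial commitment over a finite horizon. For $v\sim U[0,1]$, a pure strategy threshold PBE exists, its path is unique, and its revenue is
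\[
\sqrt{\frac n2+\frac{\log n}{8}+O(1)}\;-\;1 .
\]
The term $-1$ occurs in their derivation but is missing from their statement; see Remark~\ref{rem:one}.

\paragraph{What becomes simpler.}
Both proofs use backward induction. The original one sets up a system in four sequences (price, threshold, utility and revenue) whose coefficients depend on the round. It optimizes, substitutes back, eliminates three of the sequences, and then feeds a first asymptotic estimate into the remaining recurrence to get a second one.

We track one quantity, the {\em total bill} paid by the highest remaining type, and one invariant: {\em revenue is half of this bill}. \citet{DPS} meet this relation in the course of their elimination. Taking it as the inductive hypothesis makes the elimination unnecessary. Suppose that from tomorrow on, under a belief $U[0,y]$, the bill is $by$. To start buying today, the threshold type $y$ will pay that bill plus $y$ for one more item. So a seller with belief $U[0,x]$ maximizes
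\[
(x-y)\,(1+b)y+y\cdot by/2 ,
\]
an expression in which the number of rounds does not appear. Completing the square restores the invariant with $b+1/(b+2)$ in place of $b$. One telescoping sum then gives the asymptotics.

This is the entire calculation. The rest of our argument supplies two things that \citet{DPS} treat as immediate: that the price stays put after a purchase whatever the off-path beliefs are, and that the path extends to a full equilibrium.

\subsection{Related Work}
\paragraph{Repeated sales.} The game without commitment goes back to \citet{HT88} and \citet{Sch93}. Later work treats several buyers \citep{ILPT17} and partly naive buyers \citep{PPT25}. We know of no proof of the partial commitment theorem besides the original one. We do not revisit the results of \citet{DPS} on zero commitment or on the infinite horizon.

\paragraph{Bargaining and durable goods.} Backward induction with prices linear in the highest remaining type is classical: see \citet{Stokey81}, \citet{ST83}, and the two-period example of \citet{Bulow82}. Lemma~\ref{lem:lock} adapts the standard argument that a seller never prices below the lowest possible value, and our derivation of thresholds is the standard skimming argument \citep{FLT85,GSW86}. The recurrence $a\mapsto a+1/a$ that we reach is a rescaling of the one in \citet{DPS}. Its asymptotics are well known; see, e.g., \citet{Finch24}. We use none of these works as a black box.

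\paragraph{Organization.} Section~\ref{sec:prelim} fixes the equilibrium notion, Section~\ref{sec:main} contains the whole proof, and Section~\ref{sec:conc} poses a question. Appendix~\ref{app:general}, which the proof does not need, shows that existence cannot be deduced from a theorem for all atomless distributions.

\section{Preliminaries}
\label{sec:prelim}
\paragraph{Perfect Bayesian Equilibrium.} A PBE consists of (possibly randomized) strategies and, at each history, a belief of the seller about $v$. After every history, the seller's strategy is optimal given her belief, and the buyer's strategy is optimal for every type $v\in[0,1]$. Posting a price does not change the belief. An answer that has positive probability under the current belief updates it by Bayes' rule. After any other answer the belief is unrestricted.

\paragraph{Threshold PBE.} In a pure strategy threshold PBE the seller does not randomize, and at each history the buyer accepts exactly when $v$ is at least some threshold. A threshold above $1$ means that all types reject.

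\paragraph{Numbering convention.} We write $k$ for the number of rounds left, including the current one, and count payoffs over those rounds only. The game is in {\em state} $(k,x)$ if the seller is to move, nothing has been bought, and the belief is $U[0,x]$. By $U[x,x]$ we mean the point mass at $x$, and ``a.s.'' stands for almost surely.

\section{Finite horizon with partial commitment}
\label{sec:main}
The following two facts hold after every history of every PBE.

\begin{fact}\label{f:secure}
Facing a price $p$, type $v$ can secure $0$ by always rejecting. Because of the cap, he can secure $k(v-p)$ by always accepting.
\end{fact}

\begin{fact}\label{f:lip}
The buyer's equilibrium utility is $k$-Lipschitz in $v$, since it is the maximum, over his plans, of affine functions of $v$ with slopes in $[0,k]$.
\end{fact}

\begin{lemma}[A purchase locks the price]\label{lem:lock}
In any PBE, suppose that a price $p$ is posted while the belief is atomless. Then a.s.\ a buyer who accepts has $v\ge p$ and buys at price $p$ in every remaining round.
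\end{lemma}

\begin{proof}
Call a history {\em $m$-safe} if the cap is at least $m$ and the belief is atomless and supported in $[m,1]$. An answer of positive probability preserves this property, unless it accepts a price below $m$. We show by induction on $k$ that when the seller moves at an $m$-safe history,
\begin{center}
(i) any price $q\le m$ is a.s.\ accepted, \qquad (ii) a.s.\ no present or future price is below $m$.
\end{center}
There is nothing to prove for $k=0$. If $q\le m$ were rejected with positive probability, then by (ii) for $k-1$, almost every rejecting type would get at most $(k-1)(v-m)<k(v-q)$. This contradicts Fact~\ref{f:secure} and proves (i). Hence posting $m$ in every round earns $km$, whereas a price $q<m$ becomes the cap and earns at most $kq$. So the present price is a.s.\ at least $m$, and induction gives (ii).

Now let $p$ be accepted with positive probability, and let $\ell$ be the lowest point in the support of the resulting belief. The new history is $\min(\ell,p)$-safe. If $\ell<p$, then by (ii) almost every accepting type gets at most $(v-p)+(k-1)(v-\ell)$. This is negative near $\ell$, contradicting Fact~\ref{f:secure}. So $\ell\ge p$, the history is $p$-safe with cap $p$, and (i) and (ii) finish the proof.
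\end{proof}

\begin{theorem}\label{thm:main}
Let $b_0=0$ and $b_k=b_{k-1}+1/(b_{k-1}+2)$. For $v\sim U[0,1]$, the $n$ rounds partial commitment game has a pure strategy threshold PBE, and every PBE a.s.\ has the following path. In state $(k,x)$ the seller posts $b_kx/k$. The top $1/(b_{k-1}+2)$ fraction of $[0,x]$ buys at this price in all $k$ rounds, and the remaining types reject. The expected revenue is
\[
R_n=\frac{b_n}{2}=\sqrt{\frac n2+\frac{\log n}{8}+O(1)}\;-\;1 .
\]
\end{theorem}

\begin{proof}
In a state $(k,x)$ with $k\geq 1$, write $b=b_{k-1}$ and $y^*=\frac{b+1}{b+2}\,x$. Since $b_k=\frac{(b+1)^2}{b+2}$, we have $(1+b)y^*=b_kx$ and
\begin{equation}\label{eq:square}
Q(y):=(x-y)(1+b)y+\frac{by^2}{2}\;=\;\frac{b_kx^2}{2}-\frac{b+2}{2}\,(y-y^*)^2 .
\end{equation}

\paragraph{Uniqueness.} Fix any PBE. We prove by induction on $k$ that, at every history in a state $(k,x)$ with $x>0$, play is as described and
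\begin{center}
the seller's expected revenue is $b_kx/2$, and the utility of type $x$ is $kx-b_kx$.
\end{center}

\underline{Base case:} For $k=0$ both quantities are $0$.

\underline{Inductive step:} Let the seller post any price $p$. Let $W(v)$ be the utility of type $v$ after rejecting it. By Fact~\ref{f:lip} for $k-1$ rounds, $D(v)=k(v-p)-W(v)$ is continuous and strictly increasing. Types with $D(v)>0$ accept, by Fact~\ref{f:secure}. Types with $D(v)<0$ a.s.\ reject, by Lemma~\ref{lem:lock}. So there is a cutoff $y\in[0,x]$ such that a.s.\ the buyer accepts exactly when $v\geq y$.

If $y=0$, then $p=0$ by Lemma~\ref{lem:lock}. If $y>0$, rejection leads to state $(k-1,y)$, so $W(y)=(k-1)y-by$ and $D(y)=(1+b)y-kp$. This is zero if $y<x$, and at most zero if $y=x$. In every case,
\begin{equation}\label{eq:cutoff}
y=\min\Big(x,\ \frac{kp}{1+b}\Big).
\end{equation}
The types in $(y,x]$ each pay $kp=(1+b)y$, and those below $y$ pay $by/2$ on average. So the price $p$ earns $Q(y)/x$. By~\eqref{eq:square}, and because $0<y^*<x$, the only optimal price is given by $kp=(1+b)y^*=b_kx$, and it earns $b_kx/2$. Almost every type in $(y^*,x)$ then gets $kv-b_kx$, and by continuity so does type $x$. This completes the induction.

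\paragraph{Existence.} Start in state $(n,1)$, and define strategies and beliefs at all histories as follows.
\begin{enumerate}
\item In state $(k,x)$, where $x=0$ is now allowed, the seller posts $b_kx/k$. Given any price $p$, take $y$ from~\eqref{eq:cutoff} and put $t=kp-by$, so that $y=\min(t,x)$. The buyer accepts iff $v\ge t$. Rejection leads to state $(k-1,y)$. Acceptance leads to the belief $U[t,x]$ if $t\le x$, and to the point mass at $1$ otherwise.
\item After a purchase, with current cap $c$, the seller posts $\min(c,1)$, the buyer accepts a price $p$ iff $v\ge p$, and the belief never changes.
\end{enumerate}
Since $b\le k-1$, we have $kp=t+by\le kt$, that is, $t\ge p$. So after a purchase the belief is supported in $[\min(c,1),1]$, and all types in its support answer each feasible price alike. Thus Bayes' rule holds in both phases. We check optimality by induction on $k$, so that only deviations in the current round matter. In either phase, accepting $p$ is worth $k(v-p)$ if $v\ge p$, and $v-p<0$ otherwise. Hence types $v<p$ are right to reject, and we need only consider types $v\ge p$.

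After a purchase, the seller collects $\min(c,1)$ in every round, which is the most she can. A type $v\geq p$ gets at most $(k-1)(v-p)$ by rejecting $p$, so he is right to accept.

In state $(k,x)$, the prescribed price has threshold $y^*\le x$, so all types $v\ge x$ buy in every round and pay $b_kx$ in total. If $x>0$, then inductively any price earns $Q(y)/x$ as above, so the prescribed price is optimal and earns $b_kx/2$. If $x=0$, every price earns $0$. For the buyer, rejecting $p$ and then buying in every round is worth
\[
(k-1)v-by\;=\;k(v-p)+(t-v).
\]
If $v<t$, this beats accepting, so he is right to reject. If $v\ge t$, then $v\ge y$, so this is his prescribed, and hence best, continuation after a rejection. It does not beat accepting, so he is right to accept.

\paragraph{Revenue.} Put $a_k=b_k+2$ and $\epsilon_k=1/a_k^2$. Then $a_0=2$ and $a_{k+1}=a_k(1+\epsilon_k)$, so $a_{k+1}^2=a_k^2+2+\epsilon_k$. In particular $2k+4\le a_k^2\le 3k+4$. From $k$ to $k+1$, the quantity $a_k^2-\log a_k$ increases by
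\[
2+\epsilon_k-\log(1+\epsilon_k)=2+O\big(1/(k+1)^2\big).
\]
Summing gives $a_n^2=2n+\log a_n+O(1)=2n+\frac12\log n+O(1)$. Finally, $R_n=a_n/2-1$.
\end{proof}

\begin{remark}\label{rem:one}
The first price is $b_n/n\sim\sqrt{2/n}$ and the first threshold is $1-(1+o(1))/\sqrt{2n}$, as in \citet{DPS}. Their auxiliary sequence $V_n=R_n+1$ is our $a_n/2$, and the square root in their statement is the expansion of $V_n$. As a formula for $R_n$ it holds as an asymptotic equivalence, which is how their proof derives it. The $-1$ cannot be absorbed into the $O(1)$ under the root, because $R_n^2=n/2-\sqrt{2n}+O(\log n)$.
\end{remark}

\section{Directions for further research}
\label{sec:conc}
Lemma~\ref{lem:lock} and the existence of a cutoff do not depend on the prior being uniform, but the identity~\eqref{eq:square} does. It would be interesting to know which other priors admit a pure strategy PBE for every $n$, and how the growth of revenue depends on the prior near $0$.

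\appendix
\section{Pure equilibria need not exist for other distributions}
\label{app:general}
Theorem~2 of \citet{DPS} asserts that a pure strategy threshold PBE exists for every atomless distribution with bounded support. This is false as stated. The obstacle, familiar from bargaining \citep{FLT85,GSW86}, is that the seller may have to randomize after an off-path price.

Take $n=2$ and the density equal to $4/7$ on $[0,1]$ and $1/7$ on $(1,4]$. Suppose that a pure strategy threshold PBE exists. Let $t$ be the threshold after a first price of $2$, and put $y=\min(t,4)$. If $y<4$, the last price after an acceptance lies in $[\min(y,2),2]$. Hence $y\ge2$, since otherwise the types just above $y$ would lose by accepting.

After a rejection, the last price $q$ maximizes $q\cdot\max(y+3-4q,\ y-q)$. The two parabolas have maxima $(y+3)^2/16$ and $y^2/4$. So either $y\le 3$ and $q=(y+3)/8$, or $y\ge3$ and $q=y/2$. It follows that $y+q\le 15/4$ or $y+q\ge 9/2$.

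If $y<4$, type $y$ must be indifferent, so $2(y-2)=y-q$. This gives $y+q=4$, a contradiction. If $y=4$, then $q=2$, and type $3$ gets $1$ by rejecting although accepting secures $2$. This is again a contradiction.

\end{document}
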